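\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Below the Square-Root Barrier: Optimal Learning Rates in MIMO Systems with Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how fast matrix exponential learning (MXL) approaches the sum capacity of a fixed MIMO multiple access channel when the gradient feedback is unbiased and has finite variance. Mertikopoulos and Moustakas proved an error bound that is at best of order $n^{-1/2}$ after $n$ updates. We show that, on almost every channel, the same algorithm achieves the square of their bound. The averaged covariance profile comes within $O(1/n)$ of capacity. The transmitted profile comes within $O(\log^2n/n)$, or within $O(n^{-2/3})$ if the step sizes may not depend on the horizon. All three rates are sharp on this class of channels. On an arbitrary channel, both profiles attain the rate $n^{-1/(2-\theta)}$ up to logarithmic factors, where $\theta\in[0,1]$ is a growth exponent that the users need not know. A matching local minimax lower bound holds at every channel and for every algorithm.
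\end{abstract}

\section{Introduction}

The throughput of a multi-user multiple-input and multiple-output (MIMO) uplink depends on how each transmitter shapes its signal covariance matrix. With perfect channel state information, the optimal profile can be computed by iterative water-filling \cite{YRBC}. For noisy measurements, Mertikopoulos and Moustakas \cite{MM} proposed \emph{matrix exponential learning} (MXL), in which each user accumulates its gradient estimates and exponentiates the result. Their main theorem gives almost sure convergence to the optimal set. It also bounds the expected loss in time-averaged sum rate by a quantity of order $(1+\sum_{j\le n}\gamma_j^2)/\sum_{j\le n}\gamma_j$, where $\gamma_j$ are the step sizes. The best choice of steps makes this $O(n^{-1/2})$.

This is the general rate of stochastic mirror descent \cite{NJLS}. It is now known for the last iterate as well, with an extra logarithm if the horizon is unknown \cite{LZ}. Further rates for MXL have been obtained at strongly stable equilibria \cite{MBNS}. However, the sum rate is never strongly concave relative to the entropy that drives MXL. Its Hessian is singular when there are many users, and its maximizers are often rank-deficient.

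In this paper, we show that MXL is much faster than these general bounds suggest. We change neither the algorithm nor the noise hypotheses of \cite{MM}, and we prove the following.
\begin{enumerate}
\item On \emph{almost every channel}, the bound of \cite{MM} can be squared, for any nonincreasing step-size sequence.
\item On \emph{every channel}, suitable step sizes make the instantaneous sum rate converge polynomially faster than $n^{-1/2}$.
\item On \emph{every channel}, a single schedule attains the local minimax rate up to logarithmic factors.
\end{enumerate}

Fast rates by averaging go back to Polyak and Juditsky \cite{PJ}; see \cite{Bach} for steps of order $n^{-1/2}$ and \cite{DR} for constrained problems. The closest analysis to ours is that of Flammarion and Bach \cite{FB}. For dual averaging on a quadratic with invertible Hessian, they prove an $O(1/n)$ bound in the Hessian norm, which gives $O(n^{-1/2})$ in function value when constraints are active. We borrow two ideas from them: measuring the dual iterate in the inverse Hessian norm, and comparing with a noiseless trajectory. Here we must also handle a non-quadratic objective, noise in the kernel of the Hessian, and the last iterate.

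The exponent $1/(2-\theta)$ is known for other algorithms. Multi-stage restarted methods attain it under growth conditions \cite{JN,LZZJY}, and it is optimal over classes of functions with prescribed growth \cite{RS}. What is new is that plain MXL attains it, and that it is optimal at each individual channel in the local sense of \cite{ZCDL}. Geometrically decaying steps, and the gap between known and unknown horizons, were studied for least squares in \cite{GKKN}.

\subsection*{Paper outline and summary of results}

Section~\ref{sec:model} introduces the model, the growth exponents and the generic class of regular channels. Section~\ref{sec:learning} states the upper bounds for all channels (Theorem~\ref{thm:main}) and for regular ones (Theorem~\ref{thm:reg}). Section~\ref{sec:lower} gives lower bounds for all algorithms (Theorem~\ref{thm:minimax}) and for the last iterate of MXL (Theorem~\ref{thm:last}). The proofs are collected in the appendix.

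\section{System Model}\label{sec:model}

Consider $K$ users transmitting to a receiver with $N$ antennas. User $k$ has $M_k$ antennas, power $P_k>0$ and a static channel matrix $H_k\in\mathbb C^{N\times M_k}$. To exclude trivial cases, we assume that every $H_k$ is nonzero and that some $M_k\ge2$. The feasible covariance profiles form the set
\[
\X=\{Q=(Q_1,\dots,Q_K):\ Q_k\succeq0,\ \tr Q_k=P_k\}.
\]
We use the inner product $\ip AB=\sum_k\tr(A_kB_k)$ and its norm. With unit Gaussian noise at the receiver, the sum rate and its gradient are
\[
R(Q)=\log\det W(Q),\qquad W(Q)=I+\sum\nolimits_kH_kQ_kH_k^\dagger,\qquad V_k(Q)=H_k^\dagger W(Q)^{-1}H_k .
\]
Let $\X^*$ be the set of maximizers of $R$ on $\X$, and let $\Delta(Q)=\max_\X R-R(Q)$ be the gap to capacity.

Since $\log\det$ is strictly concave, $W$ and $V$ take constant values $W^*$ and $V^*$ on $\X^*$. Let $\mu_k>0$ be the largest eigenvalue of $V_k^*$, and let $\Pi_k$ be the projector onto its eigenspace. First-order optimality gives $\ran Q_k^*\subseteq\ran\Pi_k$ for all $Q^*\in\X^*$.

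\begin{definition}
The \emph{growth exponent} $\alpha$ is the largest number in $(0,1]$ such that $\dist(Q,\X^*)=O(\Delta(Q)^{\alpha/2})$ on $\X$. We set $\theta=\alpha$ if $\X^*$ is a single point, and $\theta=0$ otherwise. The channel is \emph{regular} if $\ran Q_k^*=\ran\Pi_k$ for all $k$ and all $Q^*\in\X^*$.
\end{definition}

\begin{proposition}\label{prop:generic}
The exponent $\alpha$ exists for every channel, and regular channels have $\theta=1$. For fixed powers and antenna numbers, Lebesgue-almost every channel is regular.
\end{proposition}
\begin{proof}See Appendix~\ref{app:geometry}.\end{proof}

This parallels the genericity of strict complementarity in semidefinite programming \cite{AHO}. Other values of $\theta$ do occur. Two users with $H_1=H_2=I_2$ have $\theta=0$, and Appendix~\ref{app:geometry} gives a channel with $\theta=1/2$.

\section{Learning with Imperfect Information}\label{sec:learning}

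\subsection{Matrix exponential learning}

Starting from $Y(1)=0$, the algorithm of \cite{MM} is
\begin{equation}\tag{MXL}
Q(j)=\Lambda(Y(j)),\qquad Y(j+1)=Y(j)+\gamma_j\big[V(Q(j))+Z(j)\big],\qquad \Lambda_k(Y)=P_k\frac{\exp Y_k}{\tr\exp Y_k}.
\end{equation}
The step sizes are deterministic, with $1\ge\gamma_1\ge\gamma_2\ge\dots>0$. Let $\F_j$ be the history before the Hermitian error $Z(j)$ is drawn. We assume:
\begin{enumerate}
\item[(H1)] \emph{Bias at most $\beta$:} $\|\E[Z(j)\mid\F_j]\|\le\beta$.
\item[(H2)] \emph{Finite mean square:} $\E[\|Z(j)\|^2\mid\F_j]\le\sigma^2$.
\end{enumerate}
The setting of \cite{MM} is $\beta=0$. Allowing a bias will let us treat nearby channels at no extra cost. Put
\[
t_n=\sum_{j\le n}\gamma_j,\qquad \eps_n=\frac{1+\sum_{j\le n}\gamma_j^2}{t_n}+\beta,\qquad
\bar Q(n)=\frac{\sum_{j\in J_n}\gamma_jQ(j)}{\sum_{j\in J_n}\gamma_j},\quad J_n=\{j\le n:t_j>t_n/2\}.
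\]
Each user can compute its own block of $\bar Q(n)$. For $\beta=0$, Theorem~1 of \cite{MM} and concavity give $\E\Delta(\bar Q(n))=O(\eps_n)$.

Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend on the channel, the powers, $\sigma$, and any fixed parameters in the statement at hand. They do not otherwise depend on $n\ge2$, the step sizes or the law of the noise. Our main result is the following.

\begin{theorem}\label{thm:main}
On every channel, under \textup{(H1)} and \textup{(H2)}:
\begin{enumerate}
\item[i)] For any step sizes, $\E\Delta(\bar Q(n))\le C\,\eps_n^{2/(2-\theta)}\log^3(2+t_n)$.
\item[ii)] If $\beta=0$ and $\gamma_j=j^{-p}$ with $1/2<p<1$, then
\[
\E\Delta(Q(n))\le C\big(n^{-p}+n^{-2(1-p)/(2-\alpha)}\big)\log^4n .
\]
\item[iii)] If $\beta=O(n^{-1/2})$ and $\gamma_j=n^{-1/2-j/(2n)}$ for $j\le n$, then
\[
\E\Delta(Q(n))\le C\,n^{-1/(2-\theta)}\log^6n .
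\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

\paragraph{On the choice of $\gamma_j$}
For the steps in (ii), the bound of \cite{MM} is $n^{-(1-p)}$, so (ii) has a better exponent for every $p$ and every channel. Taking $p=2/(4-\alpha)$ gives the exponent $2/(4-\alpha)>1/2$. The schedule in (iii) uses no information about the channel.

\paragraph{The performance measure}
The main bound of \cite{MM} concerns the $\gamma$-weighted time average of the gaps. That average is at least $\gamma_1\Delta(Q(1))/t_n$, so its dependence on $t_n$ cannot be improved. We therefore study the rate that the users currently achieve, and the rate of the averaged profile.

\subsection{Regular channels}

On regular channels, the logarithms disappear and the last iterate can be bounded for any step sizes.

\begin{theorem}\label{thm:reg}
On a regular channel, under \textup{(H1)} and \textup{(H2)}, for any step sizes:
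\begin{enumerate}
\item[i)] $\E\Delta(\bar Q(n))\le C\eps_n^2$, and for all $z>0$,
\[
\prob\big(\Delta(\bar Q(n))\ge C(\eps_n+z)^2\big)\le Cz^{-2}t_n^{-2}\sum\nolimits_{j\le n}\gamma_j^2 .
\]
If $\beta=0$ and $\sum_j\gamma_j^2<\infty$, then $\Delta(\bar Q(n))=O(t_n^{-2})$ almost surely.
\item[ii)] If $\beta=0$, then
\[
\E\Delta(Q(n+1))\le C(\eps_n^2+\eta_n),\qquad \eta_n=\sum_{j\le n}\frac{\gamma_j^2}{(1+t_n-t_{j-1})^2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:reg}.\end{proof}

\paragraph{Convergence rates}
Let $\beta=0$. The constant step $n^{-1/2}$ gives $\E\Delta(\bar Q(n))=O(1/n)$. The steps $\gamma_j=j^{-2/3}$ give $\E\Delta(Q(n+1))=O(n^{-2/3})$. The schedule of Theorem~\ref{thm:main}(iii) satisfies $\gamma_j\le n^{-1}+(t_n-t_{j-1})\log n/(2n)$. Hence both $\eps_n^2$ and $\eta_n$ are $O(\log^2n/n)$, and so is $\E\Delta(Q(n+1))$.

\section{Lower Bounds}\label{sec:lower}

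In this section $\sigma>0$, and suprema over $Z$ range over noise satisfying (H1) and (H2) with $\beta=0$. Consider any algorithm, possibly centralized and randomized, that observes $n$ noisy gradients at adaptively chosen profiles and outputs $\hat Q\in\X$. The \emph{local minimax risk} at $H$ is
\[
\mathcal R_n(H)=\inf_{\text{algorithms}}\ \sup_{\|H'-H\|\le n^{-1/2}}\ \sup_Z\ \E\,\Delta_{H'}(\hat Q),
\]
where $H'$ is the true channel and the algorithm may know $H$.

\begin{theorem}\label{thm:minimax}
For every channel $H$ and all large $n$,
\[
c\,n^{-1/(2-\theta)}\le\mathcal R_n(H)\le C\,n^{-1/(2-\theta)}\log^3n .
\]
The lower bound already holds for i.i.d.\ Gaussian noise. The upper bound is attained by $\bar Q(n)$ with $\gamma_j\equiv n^{-1/2}$, and the logarithm can be dropped if $H$ is regular. With $\log^6n$ in place of $\log^3n$, it is attained by the last iterate of Theorem~\ref{thm:main}(iii).
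\end{theorem}

The case $\theta=0$ shows that no rate faster than $n^{-1/2}$ holds uniformly over all channels. Thus the constants in our upper bounds must depend on the channel.

One might hope that the transmitted profile also achieves $O(1/n)$ on regular channels. It does not, and both last-iterate rates derived from Theorem~\ref{thm:reg} are sharp.

\begin{theorem}\label{thm:last}
There is a regular channel on which $r_n=\sup_Z\E\Delta(Q(n+1))$ satisfies:
\begin{enumerate}
\item[i)] $r_n\ge c\log^2n/n$ for all step sizes, even if they depend on $n$;
\item[ii)] $\limsup_n n^{2/3}r_n>0$ for every fixed step-size sequence.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorems~\ref{thm:minimax} and \ref{thm:last}]See Appendix~\ref{app:lower}.\end{proof}

\section{Conclusions and Perspectives}

We have shown that MXL adapts to the geometry of the channel and attains the local minimax exponent everywhere. On almost every channel, its guarantee is the square of the one previously known.

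Two questions remain open. First, for non-regular channels our upper and lower bounds differ by logarithmic factors. Second, suppose that the maximizer is not unique. The local minimax rate is then $n^{-1/2}$, but at the channel itself restarted methods reach the exponent $1/(2-\alpha)$ under bounded noise \cite{LZZJY}. For MXL we obtain only $2/(4-\alpha)$.

\appendix[Technical Proofs]

We write $f\asymp g$ if $cg\le f\le Cg$. A subscript $j$ on a function of $Q$ denotes its value at $Q(j)$.

\subsection{The geometry of the sum rate}\label{app:geometry}

Fix $Q^*\in\X^*$, let $G_k=(W^*)^{-1/2}H_k$, and define $\A Q=\sum_kG_kQ_kG_k^\dagger$. Its adjoint is $\A^*w=(G_k^\dagger wG_k)_k$, and $V^*=\A^*I$. On $\X$, put
\[
u=\A(Q-Q^*),\qquad \ell=\ip{V^*}{Q^*-Q}=-\tr u\ge0,\qquad q=\ell+\tfrac12\|u\|^2,\qquad e=u^2(I+u)^{-1}.
\]
The spectrum of $I+u=(W^*)^{-1/2}W(W^*)^{-1/2}$ lies in a fixed compact subset of $(0,\infty)$. Since $V=\A^*(I+u)^{-1}$ and $\Delta=\ell+\tr[u-\log(I+u)]$, we obtain
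\begin{equation}\label{eq:V}
V(Q)=V^*-\A^*u+\A^*e,\qquad \ell\le\Delta\asymp q,\qquad \|e\|\le C\Delta .
\end{equation}
In particular, $\X^*=\{Q\in\X:u=0\}$. By the definition of $\theta$,
\begin{equation}\label{eq:growth}
\|Q-Q^*\|\le Cq(Q)^{\theta/2}.
\end{equation}

Split each user's matrices into blocks along $\ran\Pi_k$ (index 1) and its orthogonal complement (index 2). Let $\T$ be the space of Hermitian profiles that are traceless for each user and vanish outside the $11$ blocks. Let $\mathsf P$ be the orthogonal projection onto $\T$, and put $Q^\flat=Q^*+\mathsf P(Q-Q^*)$. Thus $Q^\flat\in\X$ keeps each $11$ block of $Q$ and spreads the remaining power uniformly over it. Since $\ell=\sum_k\tr[(\mu_kI-V_k^*)Q_k]$ and $Q_k\succeq0$,
\begin{equation}\label{eq:flat}
\|Q_{22}\|\asymp\ell(Q),\qquad \|Q_{21}\|+\|Q-Q^\flat\|\le C\sqrt{\ell(Q)},\qquad \ell(Q^\flat)=0 .
\end{equation}

\begin{lemma}\label{lem:ell}
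For $t\ge0$ and any Hermitian profile $\Theta$, we have $\ell(\Lambda(tV^*+\Theta))\le C(1+\|\Theta\|^2)/(1+t)^2$.
\end{lemma}
\begin{proof}
We may assume $t\ge1$. Fix $k$ and put $B=\mu_kI-V_k^*$, which is positive semidefinite and singular. The top eigenvalue $\lambda$ of $\Theta_k-tB$ satisfies $|\lambda|\le\|\Theta\|$. A unit eigenvector $x$ with eigenvalue $\lambda-s$ therefore has $t\|Bx\|\le s+2\|\Theta\|$, and it receives power at most $P_ke^{-s}$. As $x^\dagger Bx\le C\|Bx\|^2$, summing over an eigenbasis and over $k$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
The function $\omega(s)=\max\{\dist(Q,\X^*):q(Q)\le s\}$ is semialgebraic and tends to $0$ with $s$. By Puiseux expansion \cite{BCR}, near $0$ it either vanishes or is of the exact order of a positive power of $s$. Hence $\alpha$ exists, and
\begin{equation}\label{eq:sharp}
\omega(s)\asymp s^{\alpha/2}\quad\text{for small $s$, whenever }\alpha<1 .
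\end{equation}

If the channel is regular, $\A$ is injective on $\T$. Otherwise, moving from $Q^*$ along a kernel direction would lead to a maximizer of smaller rank. So \eqref{eq:flat} gives $\|Q-Q^*\|\le C\sqrt{\ell(Q)}+C\|u(Q^\flat)\|\le C\sqrt{q(Q)}$, that is, $\theta=1$.

For genericity, note that $(W^*)^{-1}=I-\A Q^*$, so
\begin{equation}\label{eq:param}
H_k=\Big(I-\sum\nolimits_lG_lQ_l^*G_l^\dagger\Big)^{-1/2}G_k .
\end{equation}
This is a semialgebraic function of $(G,Q^*)$. Let $s$ be the multiplicity of the top singular value of $G_k$. Such a $G_k$ is determined by that value, an $s$-dimensional subspace, an isometry on it, and a map between the orthogonal complements. These have total real dimension
\[
1+2s(M_k-s)+(2Ns-s^2)+2(N-s)(M_k-s)=2NM_k-(s^2-1).
\]
The matrices $Q_k^*$ of trace $P_k$ on that subspace form a set of dimension $s^2-1$, and the singular ones form a set of smaller dimension. The non-regular channels therefore lie in the semialgebraic image of a set of dimension less than $\sum_k2NM_k$. This image is a null set.
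\end{proof}

Conversely, suppose that each $Q_k^*$ is supported on the top eigenspace of $G_k^\dagger G_k$ and that $\A Q^*\prec I$. Then \eqref{eq:param} defines a channel with maximizer $Q^*$ and whitened matrices $G_k$.

\begin{example}
Let $f_1,f_2,f_3$ be the standard basis of $\mathbb C^3$. Take $G_1=[f_1\ f_2]$, $G_2=[f_1\ (f_2+f_3)/\sqrt2]$ and $G_3=[f_1\ f_3]$, with $Q_1^*=\diag(1/4,0)$ and $Q_2^*=Q_3^*=I/8$. Then $\ell\equiv0$. Let $d_k$ and $b_k$ be the $(2,2)$ and $(1,2)$ entries of $Q_k-Q_k^*$. The entries of $u$ include $d_2/2$, $d_1+d_2/2$, $d_3+d_2/2$, $b_1+b_2/\sqrt2$ and $b_3+b_2/\sqrt2$. Since $|b_1|^2\le d_1/4$, we get $\|Q-Q^*\|\le C\|u\|^{1/2}$. This order is attained when $d_1=s^2$, $d_2=d_3=0$ and $b_1=b_3=-b_2/\sqrt2=s/4$. Hence $\theta=1/2$.
\end{example}

\subsection{Two basic estimates}

Let $h(Q)=\sum_k\tr[Q_k\log(Q_k/P_k)]$ and $h^*(Y)=\sum_kP_k\log\tr\exp Y_k$, so that $\Lambda=\nabla h^*$. As in \cite{MM}, we use the Fenchel coupling $F(Q,Y)=h(Q)+h^*(Y)-\ip YQ$. It is convex and Lipschitz in $Y$, with gradient $\Lambda(Y)-Q$. The strong convexity of $h$ \cite{KSST} implies that $\Lambda$ is Lipschitz and that $F(Q,Y)\ge c\|Q-\Lambda(Y)\|^2$. Moreover $F(\Lambda(Y),Y)=0$, that is,
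\begin{equation}\label{eq:fen}
\ip Y{\Lambda(Y)-Q}=F(Q,Y)+h(\Lambda(Y))-h(Q).
\end{equation}
Eigenvalues are Lipschitz, so the modulus of continuity of $s\log s$ gives
\begin{equation}\label{eq:fannes}
|h(Q)-h(Q')|\le C\big(\|Q-Q'\|\log x+1/x\big)\qquad\text{for every }x\ge2 .
\end{equation}

For a window $J=\{a,\dots,b\}$, put
\[
\tau=\sum_J\gamma_j,\qquad v^2=\sum_J\gamma_j^2,\qquad m=v+\beta\tau,\qquad \Omega_j=\sum_{i=a}^j\gamma_iZ(i),\qquad \mathcal E=\sum_J\gamma_j\|e_j\| .
\]
Our first lemma is the standard mirror descent estimate \cite{NJLS,MM}.

\begin{lemma}\label{lem:regret}
If $Q'\in\X$ is $\F_j$-measurable, then
\begin{equation}\label{eq:step}
\E[F(Q',Y(j+1))\mid\F_j]\le F(Q',Y(j))+\gamma_j\big(\Delta(Q')-\Delta_j\big)+C(\gamma_j^2+\beta\gamma_j).
\end{equation}
If $Q'$ is $\F_a$-measurable, there is a random variable $\chi\ge0$ with $\E[\chi^2\mid\F_a]\le Cv^2$ such that
\begin{equation}\label{eq:regret}
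\max_{a\le j\le b+1}F(Q',Y(j))+\sum_J\gamma_j\Delta_j+\max_J\|\Omega_j\|\le2F(Q',Y(a))+2\tau\Delta(Q')+C(v^2+\beta\tau)+\chi .
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{eq:step} follows from the smoothness of $h^*$ and the concavity of $R$. Subtracting from $F(Q',Y(j+1))$ and from $\Omega_j$ their conditional means given $\F_j$ leaves martingale differences. Their conditional variances are at most $C\gamma_j^2$, because $F$ is Lipschitz in $Y$. Now sum \eqref{eq:step}, let $\chi$ be a multiple of the sum of the two martingale maxima, and apply Doob's inequality.
\end{proof}

The second lemma is the source of the faster rates. Given $\F_j$-measurable $D_j\in\X-\X$, put
\[
S_j=\sum_{i=a}^j\gamma_iD_i,\qquad \Theta_j=\Omega_{j-1}+\A^*\Big(\sum_{i=a}^{j-1}\gamma_ie_i-\A S_{j-1}\Big),\qquad S=\max_J\|S_j\|,\qquad U=\max_J\|\A S_j\| .
\]

\begin{lemma}\label{lem:energy}
If $\ip{\Theta_j-\Omega_{j-1}}{D_j}\ge x_j-y_j$ with $x_j\ge0$ for all $j\in J$, then
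\begin{equation}\label{eq:energy}
U^2+\sum_J\gamma_jx_j\le C\Big[v^2+\mathcal E^2+\max_{r\in J}\Big(\sum_{j=a}^r\gamma_jy_j\Big)^+\Big].
\end{equation}
Moreover,
\begin{equation}\label{eq:noise}
\E\max_{r\in J}\Big|\sum_{j=a}^r\gamma_j\ip{\Omega_{j-1}}{D_j}\Big|\le Cm\,(\E S^2)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
With all sums running from $a$ to $r$, summation by parts gives
\[
\tfrac12\|\A S_r\|^2+\sum\gamma_j\ip{\Theta_j-\Omega_{j-1}}{D_j}=\tfrac12\sum\gamma_j^2\|\A D_j\|^2+\sum\gamma_j\ip{e_j}{\A(S_r-S_j)}\le Cv^2+2\mathcal EU .
\]
Add this inequality for $r=b$ to the one for the index attaining $U$, and use $4\mathcal EU\le U^2/4+16\mathcal E^2$. This proves \eqref{eq:energy}. Similarly,
\[
\sum\gamma_j\ip{\Omega_{j-1}}{D_j}=\ip{\Omega_r}{S_r}-\sum\gamma_j\ip{Z(j)}{S_j}.
\]
Since $S_j$ is $\F_j$-measurable, the last sum is a martingale plus a term bounded by $\beta\tau S$. The Doob and Cauchy--Schwarz inequalities give \eqref{eq:noise}.
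\end{proof}

Unless stated otherwise, we take $J=\{1,\dots,n\}$, $D_j=Q(j)-Q^*$ and $T=t_n$. Let $\Gamma$ be $1$ plus the left side of \eqref{eq:regret} for $Q'=Q^*$. By \eqref{eq:V} and Lemma~\ref{lem:regret}, for $j\le n+1$,
\begin{equation}\label{eq:global}
\begin{gathered}
Y(j)=t_{j-1}V^*+\Theta_j,\qquad \mathcal E\le C\Gamma,\qquad \|\Theta_j\|\le C(\Gamma+U),\\
\Gamma\le CT\eps_n+\chi,\qquad \E\Gamma^2\le CT^2\eps_n^2 .
\end{gathered}
\end{equation}

\subsection{Arbitrary channels}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $L=\log(2+T)$ and $\rho=2/(2-\theta)$. Since $\Delta$ is bounded, we may assume $\eps_n\le1$. By \eqref{eq:fen} and \eqref{eq:global},
\[
\ip{\Theta_j}{D_j}=t_{j-1}\ell_j+F(Q^*,Y(j))+h(Q(j))-h(Q^*).
\]
Define
\[
\Xi=U^2+\sum\nolimits_{j\le n}\gamma_j\big[(1+t_{j-1})\ell_j+F(Q^*,Y(j))\big].
\]
For each $r\le n$, the profile $\tilde Q=Q^*+S_r/T$ is a convex combination of $Q^*$ and the iterates. The convexity of $h$ and \eqref{eq:fannes} give
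\[
\sum\nolimits_{j\le r}\gamma_j\big[h(Q^*)-h(Q(j))\big]\le T\big[h(Q^*)-h(\tilde Q)\big]\le C(LS+1).
\]
Applying Lemma~\ref{lem:energy}, and using $\sum\gamma_j\ell_j\le\Gamma$ and $m\le T\eps_n$, we get
\begin{equation}\label{eq:Xi}
\E\,\Xi\le CT^2\eps_n^2+CT\eps_nL\,(\E S^2)^{1/2}.
\end{equation}

We next bound $S$ in terms of $\Xi$. Since $\sum\gamma_j/(1+t_{j-1})\le2L$, \eqref{eq:flat} and Cauchy--Schwarz give
\[
\|\tilde Q-\tilde Q^\flat\|\le CT^{-1}\sum\gamma_j\sqrt{\ell_j}\le C\sqrt{L\Xi}/T .
\]
Hence $q(\tilde Q^\flat)\le CL\Xi/T^2$. By \eqref{eq:growth} and the boundedness of $\X$, it follows that $S\le CT(L\Xi/T^2)^{\theta/2}$.

Put $x=\E\,\Xi/T^2$. By Jensen's inequality, \eqref{eq:Xi} becomes $x\le C\eps_n^2+C\eps_nL^{1+\theta/2}x^{\theta/2}$. Therefore
\begin{equation}\label{eq:Xifinal}
\E\,\Xi\le CT^2L^3\eps_n^\rho .
\end{equation}
Finally, $J_n$ has total weight at least $T/2$, and $1+t_{j-1}>T/2$ on $J_n$. Thus $\|u(\bar Q(n))\|\le4U/T$ and $\ell(\bar Q(n))\le4\Xi/T^2$. The claim follows from \eqref{eq:V} and \eqref{eq:Xifinal}.
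\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
In this proof, $L=\log n$, $\rho=2/(2-\alpha)$ and $\delta_j=\E\Delta_j$. Let $Q^\circ(j)$ be the maximizer nearest to $Q(j)$. The profile $\Theta_j-\Omega_{j-1}$ lies in the range of $\A^*$, so it is orthogonal to $Q^\circ(j)-Q^*$. By \eqref{eq:fen} and \eqref{eq:fannes},
\[
\ip{\Theta_j-\Omega_{j-1}}{D_j}\ge F(Q^\circ(j),Y(j))-C(L+\|\Omega_{j-1}\|)\Delta_j^{\alpha/2}-C/n .
\]
Here $\E\Gamma^2\le C$, so \eqref{eq:energy} and the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{eq:avgF}
\sum\nolimits_{j\le n}\gamma_j\,\E F(Q^\circ(j),Y(j))\le C+CL\sum\nolimits_{j\le n}\gamma_j\delta_j^{\alpha/2}.
\end{equation}

We pass to the last iterate by a version of the argument in \cite{ZG,LZ}. Put $\tau_j=t_n-t_{j-1}$ and
\[
\Psi_j=\min\nolimits_{Q\in\X}\{\Delta(Q)+F(Q,Y(j))/\tau_j\}\le\Delta_j .
\]
For $j<n$, apply \eqref{eq:step} to the minimizer. This gives
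\[
\tau_{j+1}\E[\Psi_{j+1}\mid\F_j]\le\tau_j\Psi_j-\gamma_j\Delta_j+C\gamma_j^2\le\tau_{j+1}\Psi_j+C\gamma_j^2 .
\]
For $j=n$, the same inequality and $F\ge0$ give $\Delta_n\le\Psi_n+C\gamma_n$. Hence, for $n/4\le s\le n/2$,
\[
\delta_n\le C\,\E F(Q^\circ(s),Y(s))/t_n+C\gamma_nL .
\]
Averaging over these $s$ with weights $\gamma_s$ and using \eqref{eq:avgF}, we obtain
\[
\delta_n\le C\gamma_nL+Ct_n^{-2}\Big(1+L\sum\nolimits_{j\le n}\gamma_j\delta_j^{\alpha/2}\Big).
\]

Let $\varphi_j=\gamma_j+t_j^{-\rho}$ and $A_n=\max_{j\le n}\delta_j/\varphi_j$. Young's inequality gives $\varphi_j^{\alpha/2}\le t_j\gamma_j+2t_j^{1-\rho}$. Since $t_j\asymp j^{1-p}$,
\[
\sum\nolimits_{j\le n}\gamma_j\varphi_j^{\alpha/2}\le CL\big(1+n^{2-3p}+t_n^{2-\rho}\big)\le CL\,t_n^2\varphi_n .
\]
Thus $\delta_n/\varphi_n\le CL^2(1+A_n^{1/2})$. The right side is nondecreasing in $n$, so it also bounds $A_n$. We conclude that $A_n\le CL^4$.
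\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We may assume that $n$ is large. Let $L=\lceil\log n\rceil$, $\rho=2/(2-\theta)$ and $\delta=L^5n^{-\rho/2}$. Here $T\asymp\sqrt n/L$, $\sum\gamma_j^2\le1$ and $\eps_n\le CL/\sqrt n$.

Split $\{1,\dots,n\}$ into $2L$ consecutive blocks whose lengths differ by at most one. Let $\tau_i$ be the sum of the steps in block $i$. The steps in neighboring blocks are comparable, $\tau_1\asymp T$, and $\tau_{2L}\asymp1/L$. Let $\ell^*$ be the maximum of $\ell_j$ over all blocks except the first. By \eqref{eq:Xifinal}, \eqref{eq:global} and Lemma~\ref{lem:ell},
\begin{equation}\label{eq:start}
\E\,\ell^*\le C\delta,\qquad \sum\nolimits_{j\le n}\gamma_j\,\E F(Q^*,Y(j))\le CT^2\delta .
\end{equation}

For $1\le i<L$, define
\[
\Phi_i(Y)=\min\nolimits_{Q\in\X}\{q(Q)+F(Q,Y)/\tau_{2i+1}\}.
\]
We will choose a deterministic index $s_i$ in block $2i$ so that $z_i=\E\min\{\Phi_i(Y(s_i)),1/L\}$ satisfies
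\begin{equation}\label{eq:rec}
z_1\le C\delta,\qquad z_{i+1}\le(1+C/L)z_i+C\delta/L .
\end{equation}
This implies $z_i\le C\delta$ for all $i$. A suitable $s_1$ exists by \eqref{eq:start}.

Given $s_i$, let the window $J$ run from $a=s_i$ to the end of block $2i+2$. Then $\tau\asymp\tau_{2i+1}$ and $\nu:=m/\tau\le C\sqrt{L/n}$. Put $g=\Phi_i(Y(a))$, let $Q'$ attain this minimum, and let $A=\{g\le1/L\}\in\F_a$.

\emph{Step 1: a noiseless trajectory.} Starting from $\tilde Y(a-1)=Y(a)$, define the proximal iterates \cite{CT}
\[
\tilde Q(j)=\arg\min\nolimits_{Q\in\X}\{\gamma_jq(Q)+F(Q,\tilde Y(j-1))\},\qquad \tilde Y(j)=\tilde Y(j-1)-\gamma_j\nabla q(\tilde Q(j)),
\]
where $\nabla q=\A^*u-V^*$. They are $\F_a$-measurable, and optimality gives $\tilde Q(j)=\Lambda(\tilde Y(j))$. By the convexity of $q$ and of $F(Q,\cdot)$, for all $Q\in\X$,
\[
\gamma_j\big[q(\tilde Q(j))-q(Q)\big]\le F(Q,\tilde Y(j-1))-F(Q,\tilde Y(j)).
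\]
Taking $Q=\tilde Q(j-1)$ shows that $q(\tilde Q(j))$ is nonincreasing. Taking $Q=Q'$ and summing then gives
\begin{equation}\label{eq:prox}
\sum\nolimits_J\gamma_jq(\tilde Q(j))\le\tau g,\qquad q(\tilde Q(j))\le g\quad\text{for $j$ in block }2i+2 .
\end{equation}

\emph{Step 2: comparison.} Take $D_j=Q(j)-\tilde Q(j)$. By \eqref{eq:V},
\begin{equation}\label{eq:diff}
Y(j)-\tilde Y(j)=\Theta_j+\gamma_j\nabla q(\tilde Q(j)).
\end{equation}
The convexity of $F(\tilde Q(j),\cdot)$ therefore gives $\ip{\Theta_j}{D_j}\ge F(\tilde Q(j),Y(j))-C\gamma_j$. Put
\[
x=\tau^{-2}\,\E\Big[\mathbf 1_A\Big(U^2+\sum\nolimits_J\gamma_jF(\tilde Q(j),Y(j))\Big)\Big].
\]
By \eqref{eq:regret} with comparator $Q'$, and since $g^2\le g/L$ on $A$,
\begin{equation}\label{eq:Ebound}
\E[\mathbf 1_A\mathcal E^2]\le C\tau^2(z_i/L+\nu^2).
\end{equation}

To bound $S$, write $S_r/\tau$ as the difference of the feasible profiles
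\[
Q^*+\tau^{-1}\sum\nolimits_{j=a}^r\gamma_j(Q(j)-Q^*)\qquad\text{and}\qquad Q^*+\tau^{-1}\sum\nolimits_{j=a}^r\gamma_j(\tilde Q(j)-Q^*).
\]
The second has $q\le g$ by \eqref{eq:prox}. The first then has $\|u\|\le\sqrt{2g}+U/\tau$ and $\ell\le\ell^*$. So \eqref{eq:growth} gives $S\le C\tau(g+\ell^*+U^2/\tau^2)^{\theta/2}$. Lemma~\ref{lem:energy}, with \eqref{eq:noise} applied to $\mathbf 1_AD_j$, now yields
\[
x\le C\big[\nu^2+z_i/L+\nu(z_i+\delta+x)^{\theta/2}\big].
\]
Young's inequality gives $\nu y^{\theta/2}\le[y+(L\nu)^\rho]/L$ for $y\ge0$. Also $(L\nu)^\rho\le C\delta$ and $\nu^2\le C\delta/L$. Since $L$ is large, we conclude that
\begin{equation}\label{eq:x}
x\le C(z_i+\delta)/L .
\end{equation}

\emph{Step 3: the induction.} Suppose $i<L-1$. Some index $s=s_{i+1}$ in block $2i+2$ has $\E[\mathbf 1_AF(\tilde Q(s),Y(s))]\le C\tau x$. Using $\tilde Q(s)$ as a test point in $\Phi_{i+1}$, we get from \eqref{eq:prox}
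\[
\min\{\Phi_{i+1}(Y(s)),1/L\}\le\min\{g,1/L\}+\mathbf 1_AF(\tilde Q(s),Y(s))/\tau_{2i+3}.
\]
Thus $z_{i+1}\le z_i+Cx$, and \eqref{eq:x} proves \eqref{eq:rec}.

\emph{Step 4: the last window.} For $i=L-1$, the window ends at $n$ and $\tau\le C$. By \eqref{eq:prox}, \eqref{eq:diff} and the Lipschitz continuity of $\Lambda$,
\[
q(Q(n))\le\ell^*+2g+C\big(\|\Omega_{n-1}\|^2+\mathcal E^2+U^2+\gamma_n^2\big).
\]
By \eqref{eq:start}, \eqref{eq:Ebound} and \eqref{eq:x}, this gives $\E[\mathbf 1_A\Delta_n]\le C\delta$. Finally, $\prob(A^c)\le Lz_{L-1}\le CL\delta$. Hence $\E\Delta_n\le CL\delta$, as claimed.
\end{proof}

\subsection{Regular channels}\label{app:reg}

We return to the notation of \eqref{eq:global}. Each $Q_k^*$ is now positive definite on $\ran\Pi_k$, and $\log\tr\exp Y_k$ is at least the top eigenvalue of the $11$ block of $Y_k$. Consequently,
\begin{equation}\label{eq:coercive}
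F(Q^*,Y)\ge c\|\mathsf PY\|-C .
\end{equation}

\begin{lemma}\label{lem:bounded}
On a regular channel, $U\le C\Gamma$ along every trajectory.
\end{lemma}
\begin{proof}
Consider the following subspaces of $N\times N$ Hermitian matrices:
\[
\mathcal N_1=\{w:\mathsf P\A^*w=0\},\qquad \mathcal N_0=\{w\in\mathcal N_1:(\A^*w)_{21}=0\}.
\]
We bound the three corresponding components of $\A S_{j-1}=\sum_{i<j}\gamma_iu_i$, for $j\le n+1$.

Since $\mathsf PV^*=0$, \eqref{eq:global} and \eqref{eq:coercive} give $\|\mathsf P\A^*\A S_{j-1}\|\le C\Gamma$. So the component in $\mathcal N_1^\perp$ has norm at most $C\Gamma$.

For $w\in\mathcal N_0$, each $(\A^*w)_k$ is a multiple of $I$ plus a $22$ block. Thus $|\ip w{u_i}|\le C\|w\|\ell_i$ by \eqref{eq:flat}, and the component in $\mathcal N_0$ also has norm at most $C\Gamma$.

Let $w_j$ be the remaining component, in $\mathcal N_1\cap\mathcal N_0^\perp$. We claim that there are constants $c_0$ and $C_0\ge1$ such that
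\begin{equation}\label{eq:claim}
\Delta_j\le c_0\ \text{ and }\ \|w_j\|\ge C_0\Gamma\quad\Longrightarrow\quad\ip{w_j}{u_j}\le0 .
\end{equation}
Drop the time index and put $t=t_{j-1}$. Then $Y=tV^*-\A^*w+X$ with $\|X\|\le C\Gamma$. Also $\|Y\|\le C(t+\Gamma)$, because $u$ is bounded. For each user, $Y$ and $Q$ commute, so
\[
Y_{21}Q_{11}=Q_{21}Y_{11}+Q_{22}Y_{21}-Y_{22}Q_{21}.
\]
If $c_0$ is small, then $Q_{11}\succeq cI$, and \eqref{eq:flat} gives $\|Y_{21}\|\le C(t+\Gamma)\sqrt\ell$. The map $w\mapsto(\A^*w)_{21}$ is injective on $\mathcal N_1\cap\mathcal N_0^\perp$. Hence
\begin{equation}\label{eq:w}
\|w\|\le C\big(\Gamma+t\sqrt\ell\big).
\end{equation}

Deleting the off-diagonal blocks of $Q$ averages two unitary conjugates of $Q$, so it does not increase $h$. The result is within $C\ell$ of $Q^\flat$, so \eqref{eq:fannes} gives $h(Q^\flat)-h(Q)\le C\sqrt\ell$. Since $w\in\mathcal N_1$, \eqref{eq:fen} and \eqref{eq:flat} now yield
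\[
\ip wu=\ip{tV^*+X-Y}{Q-Q^\flat}\le-t\ell+C\Gamma\sqrt\ell+h(Q^\flat)-h(Q)\le\sqrt\ell\,\big(C\Gamma-t\sqrt\ell\big).
\]
Together with \eqref{eq:w}, this proves \eqref{eq:claim} for large $C_0$.

Now suppose $\|w_j\|\ge C_0\Gamma$. If $\Delta_j\le c_0$, then \eqref{eq:claim} gives $\|w_{j+1}\|\le\|w_j\|+\gamma_j^2\|u_j\|^2/2$. Otherwise, $\|w_{j+1}\|\le\|w_j\|+C\gamma_j$. In both cases the increase is at most $C\gamma_j\Delta_j$. Therefore $\max_j\|w_j\|\le C_0\Gamma+C+C\sum\gamma_j\Delta_j\le C\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(i)]
By Lemmas~\ref{lem:ell} and \ref{lem:bounded}, $\ell_j\le C\Gamma^2/T^2$ for $j\in J_n\cup\{n+1\}$. Also $\|u(\bar Q(n))\|\le4U/T$. Hence $\Delta(\bar Q(n))\le C\Gamma^2/T^2$ along every trajectory. The mean and tail bounds follow from \eqref{eq:global} and Chebyshev's inequality for $\chi$. If $\beta=0$ and $\sum\gamma_j^2<\infty$, then $\Gamma$ is nondecreasing in $n$ and bounded in $L^2$, so it is almost surely bounded.
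\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(ii)]
We may assume that $\eps_n$ is below a small constant. Let $s=\min J_n$. Then $T/4\le t_{s-1}\le T/2$, and $\gamma_j\le2\eps_n$ for $j\ge s$.

\emph{Step 1: a Lyapunov function.} Define the Lipschitz function
\[
\phi(Y)=\min\{F(Q,Y):Q\in\X,\ Q^\flat=Q^*\}.
\]
By \eqref{eq:coercive}, some $D\in\T$ minimizes $F(Q^*,Y+D)$, and $\|D\|\le C(1+F(Q^*,Y))$. Its optimality condition says that $Q'=\Lambda(Y+D)$ satisfies $(Q')^\flat=Q^*$. The difference $F(Q,Y)-F(Q,Y+D)$ is constant on $\{Q^\flat=Q^*\}$. So $Q'$ attains $\phi(Y)$, and $\phi(Y)=F(Q^*,Y)-F(Q^*,Y+D)$.

Take $Y=Y(j)$ with $s\le j\le n+1$, and write $\phi_j=\phi(Y(j))\le\Gamma$. We claim that
\begin{equation}\label{eq:phi}
\Delta(Q')\le C\Gamma^2/T^2,\qquad c\min\{\phi_j,1\}\le\Delta_j\le C\big(\ell_j+\min\{\phi_j,1\}\big).
\end{equation}
The first bound follows from $\Delta(Q')\le C\ell(Q')$, which holds by \eqref{eq:flat}, and Lemma~\ref{lem:ell}. The upper bound on $\Delta_j$ follows from $\|Q(j)^\flat-Q^*\|^2\le\|Q(j)-Q'\|^2\le C\phi_j$.

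For the lower bound, we may assume that $Q(j)$ is close to $Q^*$. With $Q=\Lambda(Y)$, the Hessian of $h^*$ at $Y$ is the quadratic form
\[
X\mapsto\sum\nolimits_k\Big[\int_0^1\tr\big(Q_k^rX_kQ_k^{1-r}X_k\big)\,dr-\big(\tr Q_kX_k\big)^2/P_k\Big].
\]
It is continuous in $Q\in\X$ and positive definite on $\T$ at $Q^*$. Since $\Lambda$ is Lipschitz, the convex function $X\mapsto F(Q^*,Y(j)+X)$ is uniformly strongly convex on a fixed ball of $\T$. Its gradient at $0$ has norm at most $\|Q(j)-Q^*\|$, which is small. So its minimum lies in that ball, and $\phi_j\le C\|Q(j)-Q^*\|^2\le C\Delta_j$.

By \eqref{eq:step} and \eqref{eq:phi}, there is a constant $c_1\le1/8$ such that
\begin{equation}\label{eq:drift}
\phi_{j+1}\le\phi_j-4c_1\gamma_j\min\{\phi_j,1\}+C\gamma_j\big(\Gamma^2/T^2+\gamma_j\big)+\xi_j .
\end{equation}
Here $\xi_j=\phi_{j+1}-\E[\phi_{j+1}\mid\F_j]$ satisfies $\E\xi_j^2\le C\gamma_j^2$.

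\emph{Step 2: contraction below a barrier.} Put $y_j=1+c_1(t_n-t_{j-1})$, and let $\zeta$ be the first $j\in\{s,\dots,n+1\}$ with $\phi_j>y_j$ (or $\infty$ if there is none). For $j<\zeta$ we have $\min\{\phi_j,1\}\ge\phi_j/y_j$. Also $1-4c_1\gamma_j/y_j\le(y_{j+1}/y_j)^2$. Thus \eqref{eq:drift} gives
\[
\E\big[\phi_{j+1}y_{j+1}^{-2};\ \zeta>j+1\big]\le\E\big[\phi_jy_j^{-2};\ \zeta>j\big]+C\gamma_j(\eps_n^2+\gamma_j)/y_j^2 .
\]
Now $\E\phi_s/y_s^2\le C\eps_n^2$, $\sum\gamma_j/y_j^2\le C$ and $y_{n+1}=1$. Summing, we get $\E[\phi_{n+1};\ \zeta>n+1]\le C(\eps_n^2+\eta_n)$.

\emph{Step 3: crossing the barrier.} For a small constant $c_2$, the event $\{\Gamma\le c_2T\}$ has probability at least $1-C\eps_n^2$. On this event, $\phi_s\le y_s/2$, and the third term on the right of \eqref{eq:drift} is at most $c_1\gamma_j$.

Suppose also that $\zeta\le n+1$. Let $i<\zeta$ be the last index with $\phi_i\le y_i/2$. Then $\phi_j>1/2$ for $i<j<\zeta$, and \eqref{eq:drift} yields
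\[
y_\zeta<\phi_\zeta\le y_i/2+(y_\zeta-y_i)+2c_1\gamma_i+\sum\nolimits_{j=i}^{\zeta-1}\xi_j .
\]
So $\sum_{j=i}^{\zeta-1}\xi_j>y_i/4$. Since $y_j$ decreases, Abel summation implies $\max_r|\sum_{j=s}^r\xi_j/y_j|>1/8$. By Doob's inequality, this has probability at most $C\eta_n$.

Altogether, $\E\min\{\phi_{n+1},1\}\le C(\eps_n^2+\eta_n)$. The theorem follows from \eqref{eq:phi} and $\E\ell_{n+1}\le C\eps_n^2$.
\end{proof}

\subsection{Lower bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Let $\rho=2/(2-\theta)$.

\emph{Upper bounds.} If $\|H'-H\|\le n^{-1/2}$, the gradients for $H'$ and $H$ differ by at most $\beta=Cn^{-1/2}$ on $\X$. Running MXL on $H'$ is thus the same as running it on $H$ with bias $\beta$. Let $Q'$ be optimal for $H'$. By \eqref{eq:growth} and Young's inequality,
\[
\Delta_{H'}(Q)\le\Delta(Q)-\Delta(Q')+\beta\|Q-Q'\|\le2\Delta(Q)+C\beta^\rho .
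\]
The upper bounds now follow from Theorem~\ref{thm:main}(i), (iii) and Theorem~\ref{thm:reg}(i).

\emph{Lower bound.} For small $\delta>0$, we construct channels $H^\pm$ within $C\delta$ of $H$ whose gaps satisfy
\begin{equation}\label{eq:sep}
\Delta^+(Q)+\Delta^-(Q)\ge c\delta^\rho\qquad\text{for all }Q\in\X .
\end{equation}
To see that this suffices, take $\delta=c/\sqrt n$ and isotropic Gaussian noise with $\E\|Z(j)\|^2=\sigma^2$. By the chain rule, the laws $\prob^\pm$ of the interaction have Kullback--Leibler divergence $\mathrm{KL}\le Cn\delta^2\le C$. The inequality $\int\min(d\prob^+,d\prob^-)\ge\frac12e^{-\mathrm{KL}}$ \cite[Lemma~2.6]{Tsy} and \eqref{eq:sep} then give $\E^+\Delta^+(\hat Q)+\E^-\Delta^-(\hat Q)\ge cn^{-\rho/2}$.

\emph{Case $\theta<1$.} For small $s$, there are profiles $Q^\pm$ with $\Delta(Q^\pm)\le s$ and $\|Q^+-Q^-\|\ge cs^{\theta/2}$. This follows from \eqref{eq:sharp} if $\theta>0$, and from non-uniqueness if $\theta=0$. Put
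\[
X=\frac{Q^+-Q^-}{\|Q^+-Q^-\|},\qquad H_k^\pm=H_k\Big(I\pm\frac{\delta X_k}{2\mu_k}\Big).
\]
By \eqref{eq:V} and \eqref{eq:flat}, $V_k(Q)Q_k=\mu_kQ_k+O(\sqrt{\Delta(Q)})$. A Taylor expansion therefore gives, uniformly on $\X$,
\[
R^\pm(Q)=R(Q)\pm\delta\ip XQ+O\big(\delta\sqrt{\Delta(Q)}+\delta^2\big).
\]
Hence
\[
\Delta^+(Q)+\Delta^-(Q)\ge R^+(Q^+)+R^-(Q^-)-R^+(Q)-R^-(Q)\ge c\delta s^{\theta/2}-3s-C\delta^2 .
\]
Since $\rho<2$, taking $s$ to be a small multiple of $\delta^\rho$ proves \eqref{eq:sep}.

\emph{Case $\theta=1$.} Let $H^-=H$, and pick a user with $M_k\ge2$. If $Q_k^*$ is not a multiple of $I$, choose a Hermitian $X$ that does not commute with it. Obtain $H^+$ by replacing $H_k$ with $H_ke^{\mathrm i\delta X}$. This rotates the problem and moves its maximizer by at least $c\delta$, so \eqref{eq:growth} gives \eqref{eq:sep}.

If $Q_k^*$ is a multiple of $I$, then $G_k^\dagger G_k=\mu_kI$. Choose a nonzero traceless Hermitian profile $D$ supported on user $k$, so that $\A D\ne0$ and $\tr\A D=0$. For every user $l$, put $H_l^+=(I-\delta H_kD_kH_k^\dagger)^{-1/2}H_l$. Comparing with the feasible profile $Q^*+\delta D$ gives
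\[
\Delta^+(Q)\ge-\log\det(I+u-\delta\A D)\ge c\|u-\delta\A D\|^2 .
\]
Since $\Delta^-(Q)\ge c\|u\|^2$, we again obtain \eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:last}]
We use two regular subsystems on disjoint sets of receive antennas. Their union is regular, their dynamics decouple, and their gaps add. In this proof, double subscripts denote matrix entries.

\emph{First subsystem.} There is one user, with $P=2$, $H=[I_2\ 0]$ and $Q^*=\diag(1,1,0)$. Put $x_j=1+t_n-t_{j-1}$ and $p_j=\min\{1,\sigma^2\gamma_j^2/x_j^2\}$. As long as no error has occurred, let $Z(j)=\pm(x_j/\gamma_j)\diag(1,0,0)$ with probability $p_j/2$ each, and let $Z(j)=0$ otherwise. After the first error, the noise is zero.

The iterates are diagonal, $Y_{11}=Y_{22}$ before the error, and $|V_{11}-V_{22}|\le1$ throughout. An error therefore leaves $|Y_{11}-Y_{22}|\ge1$ at time $n+1$, which forces $\Delta\ge c$. It occurs with probability at least $\frac12\min\{1,\sum_jp_j\}$, so
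\begin{equation}\label{eq:lb1}
r_n\ge c\min\{1,\eta_n\}.
\end{equation}

Alternatively, let the only error be $Z(1)$, with $(1,3)$ and $(3,1)$ entries equal to $\pm\sigma/\sqrt2$ and all others zero. Since the third row and column of $V$ vanish, $|Y_{13}|=\sigma\gamma_1/\sqrt2$ and $Y_{23}=Y_{33}=0$ from then on. At time $n+1$, the $(1,3)$ entry of $QY=YQ$ gives $Q_{11}|Y_{13}|\le C(1+t_n)\sqrt{Q_{33}}$. Either $Q_{11}<1/2$ and $\Delta\ge c$, or this bounds $\ell=Q_{33}/2$ from below. In both cases,
\begin{equation}\label{eq:lb2}
r_n\ge c\gamma_1^2(1+t_n)^{-2}.
\end{equation}

\emph{Second subsystem.} There are two noiseless users, defined through \eqref{eq:param} by
\[
G_1=\diag(1,\tfrac14),\qquad G_2=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad Q_1^*=Q_2^*=\diag(\tfrac18,0).
\]
The eigenvalues of $u$ lie in $[-3/8,3/8]$. Consider time $j$ and put $t=t_{j-1}$. The second user's score is diagonal, and its second antenna has power $d_j\ge e^{-4t}/16$.

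Let $b_j$ be the off-diagonal entry of the first user's score, and let $\lambda$ be the gap between its eigenvalues. For this user $V_{11}-V_{22}\ge1/2$, so $t/2\le\lambda\le Ct$. The off-diagonal entry of its covariance is $b_j\kappa_j$, where
\[
\kappa_j=\frac{\tanh(\lambda/2)}{8\lambda}\in\Big[\frac c{1+t},\ \frac3{8(1+t)}\Big].
\]
Since $u_{12}=b_j\kappa_j/4-d_j$,
\[
b_{j+1}=b_j+\gamma_j\,\frac{d_j-b_j\kappa_j/4}{4\det(I+u)} .
\]
By induction, $b_j\ge0$ and $b_{j+1}\ge b_j\big(1-\frac{\gamma_j}{4(1+t)}\big)+c\gamma_je^{-4t}$. It follows that
\[
(1+t_j)b_{j+1}\ge(1+t_{j-1})b_j+c\gamma_je^{-4t_{j-1}} .
\]
For $t_n\ge1$, this gives $b_{n+1}\ge c/(1+t_n)$, and $\Delta\ge c(b_{n+1}\kappa_{n+1})^2$ by \eqref{eq:flat}. For $t_n<1$, we have $\Delta\ge cd_{n+1}\ge c$. Hence
\begin{equation}\label{eq:lb3}
r_n\ge c(1+t_n)^{-4}.
\end{equation}

\emph{Conclusion.} Since $\sum_j\gamma_j/x_j\ge\frac12\log(1+t_n)$, Cauchy--Schwarz gives $\eta_n\ge\log^2(1+t_n)/(4n)$. Part (i) follows from \eqref{eq:lb1} if $t_n\ge n^{1/8}$, and from \eqref{eq:lb3} otherwise.

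For (ii), note that $\eta_n\ge\gamma_n\sum_j\gamma_j/x_j^2\ge\gamma_1\gamma_n/4$. If $r_n=o(n^{-2/3})$, then \eqref{eq:lb1} forces $\gamma_n=o(n^{-2/3})$. Thus $t_n=o(n^{1/3})$, which contradicts \eqref{eq:lb2}.
\end{proof}

\end{document}
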